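\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\FF}{\mathbb F_3}
\newcommand{\iv}{^{-1}}
\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tm}{time}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\out}{out}

\begin{document}

\title{Small Dehn functions and the complexity\\ of the conjugacy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a multiple HNN extension of a free group with Dehn function at most $n^2g(n)$, and let $S_g(n)$ be the supremum of the solutions of $s\le n\,g(2^s)$. We prove that the conjugator length function of $G$ is at most $2^{S_g(n)}$, up to equivalence. The same holds over a hyperbolic base group with quasiconvex associated subgroups. Under mild computability assumptions the bound is attained, and every problem solvable in deterministic time $2^{S_g(n)}$ reduces to the conjugacy problem of such a group. The $n^2\log n$ threshold of Ol'shanskii and Sapir is the limiting case. At the other end, we obtain a multiple HNN extension of a free group with quadratic Dehn function and EXPTIME-hard conjugacy problem.
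\end{abstract}

\tableofcontents

\section{Introduction}

Two functions measure the cost of a direct approach to the word and conjugacy problems in a finitely presented group $G$. The {\em Dehn function} $d(n)$ is the least number such that every word of length at most $n$ that is trivial in $G$ has a van Kampen diagram with at most $d(n)$ cells. The {\em conjugator length function} $\CL(n)$ is the least number such that any two conjugate words $u,v$ with $|u|+|v|\le n$ satisfy $uz=zv$ in $G$ for some word $z$ of length at most $\CL(n)$. We write $f_1\preceq f_2$ if $f_1(n)\le Cf_2(Cn)+Cn$ for some $C$. Two functions are {\em equivalent} if this holds in both directions.

Ol'shanskii and Sapir \cite[Theorem 1.1]{OS06} found a connection between the two problems for multiple HNN extensions of free groups. (All our HNN extensions have finitely many stable letters, and their base groups and associated subgroups are finitely generated.) They proved that the conjugacy problem is decidable if $d(n)/(n^2\log n)$ tends to $0$ {\em constructively}, that is, with a recursive modulus of convergence. They also built an example with Dehn function $n^2\log n$ in which it is undecidable. Here we determine the quantitative law behind that theorem.

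Let $\N=\{1,2,\dots\}$, and take logarithms to base $2$. For a non-decreasing function $g\colon\N\to\N$ put
$$S_g(n)=\sup\{s\in\N \mid s\le n\,g(2^s)\}\in\N\cup\{\infty\}.$$
A non-deterministic Turing machine accepts a language $L$ {\em in time $T$} if it accepts exactly the words of $L$, and every $x\in L$ has an accepting computation of length at most $T(|x|)$. The value $\infty$ imposes no restriction. The machine is {\em unambiguous} if no input has two accepting computations; deterministic machines are a special case. We say that $L$ {\em reduces} to the conjugacy problem of $G$ if a polynomial time algorithm turns every word $x$ into two words of length $O(|x|)$ that are conjugate in $G$ exactly when $x\in L$.

\begin{theorem}\label{main}
Let $g\colon\N\to\N$ be non-decreasing.

{\rm (a)} Let $G$ be a multiple HNN extension of a hyperbolic group with quasiconvex associated subgroups, for example a multiple HNN extension of a free group. If $d(n)\preceq n^2g(n)$, then for some $C$ we have $\CL(n)\le 2^{S_g(Cn)}$, and the set of conjugate pairs is accepted in non-deterministic time $2^{S_g(Cn)}$.

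{\rm (b)} Suppose that $g(n)$ is computable in time polynomial in $n$. Let $L$ be accepted by an unambiguous machine in time $2^{S_g(Cn)}$ for some $C$. Then $L$ reduces to the conjugacy problem of a multiple HNN extension $G$ of a free group with $d(n)\preceq n^2g(n)$. The group can be chosen so that, in addition,
\begin{itemize}
\item[\rm (i)] $d(n)$ is equivalent to $n^2g(n)$, provided $g(n^2)=O(g(n))$ and $g(n)=O(\log n)$;
\item[\rm (ii)] $\CL(n)$ is equivalent to $2^{S_g(n)}$, provided $S_g(n)$ is finite and computable in time $2^{O(S_g(n))}$.
\end{itemize}
\end{theorem}

\begin{rk}
For the usual functions the theorem gives the following table. Its second column shows, up to equivalence, the largest conjugator length function of a multiple HNN extension of a free group with the given Dehn function. This is also the time bound in both parts of the theorem.
\begin{center}
\renewcommand{\arraystretch}{1.25}
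\begin{tabular}{l|l}
Dehn function & conjugator length\\ \hline
$n^2$ & $2^n$\\
$n^2\log\log n$ & $2^{n\log n}$\\
$n^2(\log n)^{1-1/r}$, $r\in\N$ & $2^{n^r}$\\
$n^2\log n/\log\log n$ & $2^{2^n}$\\
$n^2\log n$ & no recursive bound
\end{tabular}
\end{center}
\end{rk}

At the upper end of this range, the sufficient condition of \cite{OS06} turns out to be necessary for each individual function.

\begin{cor}\label{threshold}
Let $g$ be non-decreasing and computable in time polynomial in $n$. A multiple HNN extension of a free group with $d(n)\preceq n^2g(n)$ and undecidable conjugacy problem exists if and only if $g(n)/\log n$ does not tend to $0$ constructively. In particular, there is such a group with $d(n)=o(n^2\log n)$.
\end{cor}

The last sentence of the corollary was announced, without proof, in a footnote of \cite{OS06}. At the lower end of the range the conjugacy problem is decidable, but it can be intractable.

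\begin{cor}\label{quadratic}
There is a multiple HNN extension of a free group with quadratic Dehn function whose conjugacy problem is $\mathsf{EXPTIME}$-hard, and hence is not in $\mathsf P$. For every multiple HNN extension of a free group with quadratic Dehn function, the conjugacy problem is in $\mathsf{NEXPTIME}$.
\end{cor}

For comparison, conjugate elements of a CAT(0) group are joined by a chain of conjugations by generators in which all elements have linear length \cite[III.$\Gamma$.1.12]{BH}. This places the conjugacy problem of such a group in $\mathsf{PSPACE}$.

Several related results have appeared since \cite{OS06}. Part (a) cannot hold for all finitely presented groups, because Ol'shanskii and Sapir \cite{OS20} constructed a group with quadratic Dehn function and undecidable conjugacy problem. Ol'shanskii found multiple HNN extensions of free groups whose Dehn functions are not quadratic but are quadratic on an infinite set \cite{O07}, including one with undecidable conjugacy problem \cite[Theorem 1.3]{O12}. He also realized a wide class of functions, among them those in the first column of the table, as Dehn functions of finitely presented groups \cite{O18}. Those groups are quotients of HNN extensions by a hub relation. Gillis and Wagner \cite{GW1,GW2} showed that $d$ and $\CL$ are largely independent once $d$ is at least cubic, and asked what a subcubic Dehn function implies about $\CL$ \cite[Question 2]{GW2}. Theorem \ref{main} gives the optimal upper bound for our class of groups. A survey of conjugator length is given in \cite{BRS}.

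The proof of part (a) follows an argument of Rips, presented in \cite[Section 2]{OS06}, in which many copies of an annular diagram are glued side by side. The difficulty is that the resulting diagram need not be minimal. We deal with it by using the stable area of a conjugation. The argument bounds only the {\em average} width of an annular diagram, and part (b) exploits this. Our annular diagrams have a short, exponentially wide stretch that holds an entire computation of a Turing machine. They narrow down so slowly that this stretch does not affect the average. The groups are a variant of the $S$-machines of \cite{SBR}, and the idea of slowing a machine down by a counter comes from \cite{OS06}. To estimate the Dehn function we use a direct double count in place of the dispersion of \cite{OS06}.

Part (a) is proved in Section \ref{why}. In Section \ref{machines} we construct the machines, and in Section \ref{group} we turn them into groups. Section \ref{upper} contains the upper bound for the Dehn function. Part (b) and the corollaries are deduced in Section \ref{end}.

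The letter $C$ denotes a constant that depends only on the group or machine under consideration and may change from line to line. We write $x\asymp y$ if $x/C\le y\le Cx$.

\section{Why $S_g$?}\label{why}

It follows from the definition that $S_g$ is non-decreasing and that
\begin{equation}\label{Sg}
S_g(n)\ge n,\qquad mS_g(n)\le S_g(mn)\qquad(m,n\in\N).
\end{equation}
Thus a polynomial in $2^{S_g(Cn)}$ is bounded by a function of the same form.

Let $G$ be as in Theorem \ref{main}(a), with base group $H$. If $e$ is a stable letter or its inverse, let $A_e$ be the associated subgroup for which $e\iv A_ee=A_{e\iv}$. Choose finite generating sets of these subgroups that correspond under conjugation, and let $|\cdot|_e$ be the word length in $A_e$. We present $G$ by finitely many relations of $H$ together with the relations that conjugate these generators. A {\em pinch} is a word $e\iv fe$, where $f$ has no stable letters and represents an element of $A_e$.

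The subgroups $A_e$ are hyperbolic and undistorted in $H$. We need the following standard properties of a hyperbolic group; see \cite[III.$\Gamma$.2, III.$\Gamma$.3]{BH} and \cite[Chapter 10]{CDP}.
\begin{itemize}
\item[(H1)] The Dehn function and the conjugator length function are at most linear.
\item[(H2)] There are finitely many conjugacy classes of elements of finite order.
\item[(H3)] If $c$ has infinite order and its shortest conjugate has length $\ell$, then $|c^m|\ge m\ell/C$ for all $m\in\N$.
\end{itemize}
Property (H3) holds because the translation number of $c$ differs from $\ell$ by a bounded amount and is bounded away from zero.

For words $U,U'$ that are equal in $G$, let $\Area(U,U')$ be the least number of cells in a diagram for $U(U')\iv$. This quantity is symmetric, satisfies the triangle inequality, and does not change when both words are multiplied on the same side by the same word.

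\begin{df}
The {\em annular area} $\Ann(u,v)$ of conjugate words is the minimum of $\Area(uz,zv)$ over all conjugators $z$ (compare \cite{BC}). If $uz=zv$ in $G$, the {\em stable area} of this conjugation is
$$\alpha(u,v,z)=\lim_{m\to\infty}\frac1m\Area(u^mz,zv^m).$$
\end{df}

The sequence $\Area(u^mz,zv^m)$ is subadditive. Hence the limit exists, and
\begin{equation}\label{fekete}
\alpha(u,v,z)\le\frac1m\Area(u^mz,zv^m)\quad\text{for every }m\in\N.
\end{equation}
Replacing $z$ by another word for the same element changes this sequence by a bounded amount, so it does not change $\alpha$. We can therefore estimate $\alpha$ from above with a short word for $z$, and from below with a word without pinches. Note also that
\begin{equation}\label{triangle}
\alpha(v,u,z\iv)=\alpha(u,v,z),\qquad \alpha(u,w,zz')\le\alpha(u,v,z)+\alpha(v,w,z'),
\end{equation}
and that $\Ann$ is symmetric and satisfies the triangle inequality.

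If $u\ne1$ in $G$, then $\Ann(u,v)$ is the least number of cells in an annular diagram with boundary labels $u,v$; see \cite[Section V.5]{LS}. We quote the following fact.

\begin{lemma}[{\cite[Lemma 2.3]{OS06}}]\label{DlogD}
Suppose that an annular diagram over a finite presentation has the least possible number of cells for its boundary labels. If its boundary components are at distance $D\ge1$, then it has at least $(D\log D)/C$ cells, where $C$ depends only on the presentation.
\end{lemma}

Let $U=f_0e_1f_1\cdots e_hf_h$ and $U'$ be words without pinches that are equal in $G$. Here the $e_i$ are stable letters or their inverses, and the $f_i$ are words in the generators of $H$. By Britton's lemma, $U'$ has the same sequence $e_1,\dots,e_h$. Moreover, if $U_i$ and $U_i'$ are the prefixes that precede $e_i$, then $c_i=U_i\iv U_i'$ lies in $A_{e_i}$.

\begin{lemma}\label{ladder}
In this situation
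$$\sum_i|c_i|_{e_i}\le\Area(U,U')\le C\Big(|U|+|U'|+\sum_i|c_i|_{e_i}\Big).$$
\end{lemma}

\begin{proof}
In a diagram for $U(U')\iv$, a band of a stable letter cannot have both ends on $U$, or both on $U'$, by Britton's lemma. These bands do not cross, so one of them joins the $i$-th stable letter of $U$ to that of $U'$. Its side represents $c_i$, so it has at least $|c_i|_{e_i}$ cells. Conversely, insert bands of exactly these lengths. The remaining $h+1$ regions are bounded by words that are trivial in $H$, and we fill them using (H1).
\end{proof}

\begin{lemma}\label{stable}
If $uz=zv$ in $G$ and $|u|+|v|\le n$, then $\Ann(u,v)\le C^n+C\alpha(u,v,z)$.
\end{lemma}

\begin{proof}
Call a word {\em normal} if none of its cyclic shifts contains a pinch. Removing a pinch multiplies the length of a word by at most a constant, and the number of relations used is linear in that length. So there are a normal word $u'$ and a word $y$ with $|u'|\le C^n$ and $\Area(uy,yu')\le C^n$. The same holds for $v$. By (\ref{fekete}) with $m=1$ and the triangle inequalities, it suffices to prove that
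\begin{equation}\label{normal}
\Ann(u,v)\le C(1+|u|+|v|+\alpha(u,v,z))
\end{equation}
for normal words. A normal word acts on the Bass--Serre tree without a fixed vertex exactly when it contains a stable letter. So there are two cases.

{\bf Case 1.} Neither $u$ nor $v$ contains a stable letter. If they have finite order, they are conjugate in $H$ to words from a fixed finite list, and (\ref{normal}) follows from (H1).

Otherwise write $z$ without pinches. Let $e_1,\dots,e_h$ be its stable letters and $z_i$ the prefix preceding $e_i$. For the words $u^mz$ and $zv^m$ we have $c_i=(z_i\iv uz_i)^{-m}$. Let $w_i$ be a shortest word in the generators of $A_{e_i}$ that is conjugate in $A_{e_i}$ to $z_i\iv uz_i$, and let $\ell_i$ be its length. Lemma \ref{ladder} and (H3) give $\sum\ell_i\le C\alpha(u,v,z)$.

Let $w_i'$ be the copy of $w_i$ in the generators of $A_{e_i\iv}$. Then $\Ann(w_i,w_i')\le\ell_i$. In the sequence $u,w_1,w_1',\dots,w_h,w_h',v$, all the other pairs of neighbors are conjugate in $H$. By (H1), $\Ann(u,v)\le C(|u|+|v|+\sum\ell_i)$.

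{\bf Case 2.} Both words contain stable letters. Their axes in the tree pass through the vertex $H$, and $z$ carries the axis of $v$ to the axis of $u$. Hence $z=u^ju_1f$ in $G$, where $j\in\mathbb Z$, $u_1$ is a prefix of $u$, and $f$ is a geodesic word of $H$. The word $u^ju_1$ freely conjugates $u$ to a cyclic shift of $u$. Replacing $u$ by this shift changes neither $\Ann$ nor $\alpha$, so we may assume that $z=f$.

The words $u^mf$ and $fv^m$ have no pinches. Let $h$ be the number of stable letters in $u$, and hence in $v$. Since $u\iv fv=f$, we have $c_{i+h}=c_i$. So Lemma \ref{ladder} gives $\sum_{i\le h}|c_i|_{e_i}\le\alpha(u,v,f)$. Also $|f|\le|u|+|v|+C|c_1|_{e_1}$. Now the upper bound of Lemma \ref{ladder}, with $m=1$, gives (\ref{normal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Choose $K\in\N$ such that $d(t)\le Kt^2g(Kt)$ for all $t$. Let $u,v$ be conjugate and $|u|+|v|\le n$. We claim that there is a conjugator $z$ for which both $|z|$ and $\Area(uz,zv)$ are at most $2^{S_g(Cn)}$. This suffices, since a machine can guess $z$ and the diagram and check them in time polynomial in their size.

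If $u=1$ in $G$, take $z$ empty; removal of pinches gives $\Area(u,v)\le C^n$. Otherwise take an annular diagram with $N=\Ann(u,v)$ cells. Let $D$ be the distance between its boundary components, so that $D\le CN$, and put $D_1=D+n$. Cutting the diagram gives a conjugator $z$ with $|z|\le D_1$ and $\Area(uz,zv)\le N$. By (\ref{Sg}) it remains to prove that $N\le2^{S_g(Cn)}$, and we may assume that $N>C_0^n$ for a large constant $C_0$. Then Lemma \ref{DlogD} gives $3KD_1\le N$, and Lemma \ref{stable} gives $N\le C\alpha(u,v,z)$.

Take $m=\lfloor D_1/n\rfloor\ge D_1/(2n)$. The word $u^mzv^{-m}z\iv$ has length at most $3D_1$. By (\ref{fekete}),
\begin{equation}\label{average}
N\le C\,d(3D_1)/m\le CnD_1\,g(N).
\end{equation}
If $D>n$, then (\ref{average}) and Lemma \ref{DlogD} give $\log D_1\le Cn\,g(N)$. If $D\le n$, this inequality is obvious. Substituting it into (\ref{average}), we get $\log N\le Cn\,g(N)$. Thus $s=\lceil\log N\rceil$ satisfies $s\le Cn\,g(2^s)$, and so $s\le S_g(Cn)$.
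\end{proof}

\section{Machines}\label{machines}

\subsection{Transducer machines}

Let $V$ be a finite alphabet. We identify elements of the free group $F(V)$ with reduced words. Every edge of a graph has an inverse edge, and a path is {\em reduced} if no edge in it is followed by its inverse.

\begin{df}
A {\em transducer} of ratio $\lambda\in\{1,3\}$ is a finite graph with an initial and a terminal vertex, in which each edge $e$ carries a word $\inp(e)\in F(V)$ of length $\lambda$ and a word $\out(e)\in F(V)$ of length $1$. Inverse edges carry inverse words. For every reduced path $\pi$, the concatenation $\inp(\pi)$ of its inputs and the concatenation $\out(\pi)$ of its outputs must be reduced words.
\end{df}

A reduced path from the initial vertex is determined by its input, and also by its output. So the reduced paths from the initial to the terminal vertex define a partial bijection $\rho\colon\inp(\pi)\mapsto\out(\pi)$ of $F(V)$. It divides lengths by $\lambda$.

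A {\em transducer machine} $\MM$ has finitely many states and finitely many {\em commands} $(q,\rho,q')$, where $q,q'$ are states and $\rho$ is a transducer. A {\em configuration} is a pair $c=(q,w)$ with $w\in F(V)$. Its {\em size} is $\|c\|=|w|+1$. The configurations are the vertices of a graph $\Gamma(\MM)$. This graph has a {\em forward} edge from $(q,w)$ to $(q',\rho(w))$ for each command $(q,\rho,q')$ that applies to $w$. The inverse edges are called {\em backward}. Sizes do not increase along forward edges. For a path $\gamma$ with vertices $c_0,\dots,c_l$ put
$$\tm(\gamma)=\sum_i\|c_i\|,\qquad \area(\gamma)=\sum_i\|c_i\|^2.$$
The machine is {\em deterministic} if at most one forward edge leaves each configuration. In that case the maximal forward path from $c$ is the {\em run} of $c$.

\subsection{A queue in a free group}

The commands of an $S$-machine cannot see the letters that they are supposed to erase, and a wrong guess makes the word longer. We avoid this by storing a queue in a word of fixed length. The transducer used for this purpose is a linear bireversible automaton, of the kind known from the study of lamplighter groups \cite{BDR,SS}.

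Let $V$ be a finite vector space over $\FF$. All its elements, including $0$, are regarded as letters. We use three kinds of transducers.
\begin{itemize}
\item The {\em shift reading $r$ and writing $b$}, for $r,b\in V$. Its vertex set is $V$. For all $s,a\in V$ it has an edge from $s$ to $s+a$ with input $a$ and output $s-a$. The initial vertex is $b+r$ and the terminal vertex is $b-r$.
\item The {\em test} for a subspace $V'\le V$. It has one vertex and, for each $a\in V'$, a loop with input $a$ and output $a$.
\item The {\em contraction}. It has one vertex and, for each $a\in V$, a loop with input $aaa$ and output $a$.
\end{itemize}
In a shift, the listed edges that leave a vertex have distinct inputs and distinct outputs. So do those that enter a vertex $s'$, since the one with input $a$ has output $s'-2a=s'+a$. Hence a shift is a transducer. It applies to $w\in F(V)$ exactly when the sum of the letters of $w$, taken with their signs, is $r$. In particular, shifts that read different symbols have disjoint domains.

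To a positive word $w=a_1\cdots a_n$ we assign the polynomial
$$P_w(X)=\sum_{i=1}^n a_i(1+X)^{i-1}(1-X)^{n-i}=p_0+p_1X+\dots+p_{n-1}X^{n-1}$$
with coefficients in $V$. We call $(p_0,\dots,p_{n-1})$ the {\em content} of $w$. The polynomials $(1+X)^{i-1}(1-X)^{n-i}$ vanish to different orders at $-1$, so they are linearly independent. Hence passing to the content is an invertible linear transformation of $V^n$, given by a matrix over $\FF$.

\begin{lemma}\label{queue}
Let $w$ be a positive word whose length $n$ is a power of $3$, with content $(p_0,\dots,p_{n-1})$.
\begin{enumerate}
\item The shift reading $r$ and writing $b$ applies to $w$ exactly when $p_0=r$. The result has content $(p_1,\dots,p_{n-1},b)$.
\item The test for $V'$ applies exactly when all $p_i$ lie in $V'$.
\item The contraction applies exactly when the content has the form $(0,0,r_1,0,0,r_2,\dots,0,0,r_{n/3})$. The result has content $(r_1,\dots,r_{n/3})$.
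\end{enumerate}
\end{lemma}

\begin{proof}
An edge of a shift from $s$ to $s'$ with input $a$ and output $a'$ satisfies $a-Xa'=(1+X)s'-(1-X)s$. Consider a path from $s$ to $s'$ with a positive input $w$ of any length $n$ and with output $w'$. Multiply the identity for the $i$-th edge by $(1+X)^{i-1}(1-X)^{n-i}$ and add. The sum telescopes to
\begin{equation}\label{shift}
P_w-XP_{w'}=(1+X)^ns'-(1-X)^ns.
\end{equation}
If $n$ is a power of $3$, $s=b+r$ and $s'=b-r$, the right side equals $r-X^nb$. This proves the first statement. The second is clear. Finally, $(1-X)^2+(1-X)(1+X)+(1+X)^2=X^2$ over $\FF$. So replacing every letter by its cube turns $P(X)$ into $X^2P(X^3)$, which proves the third statement.
\end{proof}

\subsection{The filter}

Lemma \ref{queue} says nothing about words with negative letters or of other lengths. The following deterministic machine, the {\em filter}, rejects such words. Let $V=V_0\oplus V_0\oplus\FF$. The states are $q_0,\dots,q_4$, and the commands are as follows, where $y$ ranges over $V_0$:
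\begin{center}
\begin{tabular}{ll}
$q_0\to q_1$: & the test for $V_0\oplus0\oplus0$;\\
$q_1\to q_2$: & the shifts reading $(y,0,0)$ and writing $(0,y,1)$;\\
$q_2\to q_2$: & the shifts reading $(y,0,0)$ and writing $(0,y,0)$;\\
$q_2\to q_3$: & the shifts reading $(0,y,1)$ and writing $(0,y,0)$;\\
$q_3\to q_4$: & the test for $0\oplus V_0\oplus0$.
\end{tabular}
\end{center}

\begin{lemma}\label{filter}
The run of $(q_0,w)$ reaches the state $q_4$ if and only if $w$ is a positive word over $V_0\oplus0\oplus0$ whose length $n$ is a power of $3$. In that case the run has $n+3$ edges. It moves the content to the second summand and shifts it cyclically by one place.
\end{lemma}

\begin{proof}
For words of the stated form, everything follows from Lemma \ref{queue}. Conversely, suppose that the run reaches $q_4$.

Shifts preserve the length of a word and the signs of its letters. They turn a subword $a\iv b$ into a subword $(s-a)\iv(s-b)$, and a subword $ab\iv$ into a subword $(s+a)(s+b)\iv$. So the difference of two adjacent letters of opposite signs is preserved up to sign. By the two tests, such a difference lies both in the first and in the second summand. It is therefore zero, which is impossible in a reduced word. Hence $w^\epsilon$ is positive for some $\epsilon=\pm1$.

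Let $n=|w|$, and number the shifts of the run by $0,\dots,l$, where $l\ge1$. The third coordinates of their initial and terminal vertices are $(1,1)$ for shift $0$, $(1,-1)$ for shift $l$, and $(0,0)$ for the others. Apply (\ref{shift}) to each shift. If $\epsilon=-1$, apply it to the reversed path, which interchanges $s$ and $s'$. Multiply the identity for shift $t$ by $X^t$, add, and take third coordinates. The left side telescopes, and it vanishes because of the two tests. We get
$$(1+X)^n(1-\epsilon X^l)=(1-X)^n(1+\epsilon X^l).$$
The polynomials $(1\pm X)^n$ are coprime, and so are the polynomials $1\pm X^l$. Hence $(1+X)^n$ and $1+\epsilon X^l$ divide each other. Both have constant term $1$, so they are equal. Thus $\epsilon=1$ and $n=l$. If $n=3^jm$ with $3\nmid m$, then $X^{3^j}$ occurs in $(1+X)^n$, and so $n=3^j$.
\end{proof}

\subsection{The machine $\MM_R$}

\begin{df}
A set $R$ of pairs $(x,k)$, where $x$ is a non-empty binary word and $k\ge|x|$ is an integer, is {\em verifiable} if it is accepted by an unambiguous Turing machine whose accepting computation on each $(x,k)\in R$ has length $2^{O(k)}$. We put
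$$\psi_R(t)=\max\big(\{1\}\cup\{k/|x| \;:\; (x,k)\in R,\ 2^k\le t\}\big).$$
\end{df}

Fix such a set and such a Turing machine. The {\em certificate} of $(x,k)\in R$ consists of $1^k$, $x$ and the list of configurations of the accepting computation, with separators, padded with blanks to length exactly $3^{Bk}$. Here $B\in\N$ is a constant large enough for this to be possible. Every pair in $R$ has exactly one certificate. A deterministic Turing machine can decide whether a word is a certificate in polynomial time, without leaving the cells occupied by the word.

We extend the filter to a deterministic machine $\MM^+$. By Lemmas \ref{queue} and \ref{filter}, a word that has passed the filter can be treated as a circular tape of $n=3^j$ cells. A shift reads a cell, overwrites it, and moves the head to the right. The first shift after the filter puts an end mark in the third coordinate of its cell, which becomes cell number $n$. In this way the words of length $n$ that pass the filter correspond bijectively to tapes in $V_0^n$. We take $V_0$ large enough to contain all the symbols we need. The first summand, which is empty at this moment, holds auxiliary symbols.

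Using only shifts, one can now simulate any deterministic Turing machine confined to these $n$ cells, with polynomial slowdown. (To move left, mark the current cell and try the other cells in turn as its predecessor.) A {\em pass} is a sequence of $n$ shifts that starts at cell $1$. If all the information lies in the first $n/3$ cells, the machine can also {\em shrink} the tape to these cells. It moves the symbol of cell $i$ to cell $3i$, keeps the end mark in cell $n$, writes $0$ in the remaining cells, returns to cell $1$, and applies the contraction.

The machine $\MM^+$ works in three stages.

\medskip
{\bf Stage 1.} Apply the filter, and check that the tape is the certificate of some pair $(x,k)\in R$. If it is not, halt.

\medskip
{\bf Stage 2.} Mark the first $k$ cells, keep $x$ in them, and erase the rest of the certificate. Let $J$ be the least integer with $3^J\ge k$. For $j=Bk,Bk-1,\dots,J$ do the following, while the tape has length $3^j$. The marked cells hold a binary counter with
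$$\beta_j=(2\nu+5)Bk-5j$$
digits, initially zero. Add $1$ to the counter in each pass until it overflows, which takes $2^{\beta_j}$ passes. Then, if the marked cells lie in the first third of the tape (that is, if $j>J$), lengthen the counter by five digits and shrink the tape.

\medskip
{\bf Stage 3.} Erase the counter and the $k$ marks. Shrink the tape as long as $x$ fits in its first third. Halt in the state $q_*$, with the head at cell $1$ and with only $x$, blanks and the end mark on the tape.

\medskip
The constant $\nu\in\N$ is chosen so that, apart from the counting passes, the machine applies $O(n^\nu)$ commands at each tape length $n$. This choice is not circular. We store up to $(2\nu+5)B$ digits in each marked cell, starting with $2\nu B$ digits in each. So $\nu$ affects the alphabet and the number of states, but not the degree of the polynomial.

The stages use disjoint sets of states, and a command either stays in its stage or leads to the next one. Stage 1 has no contractions. No command enters $q_0$, and none leaves $q_*$. If several commands leave a state, they are shifts that read different symbols. Thus $\MM^+$ is deterministic on {\em all} configurations, including those that do not arise in its intended work.

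A {\em start configuration} is one with state $q_0$. It is {\em genuine} if its run enters Stage 2. By Lemma \ref{filter}, the genuine start configurations correspond bijectively to the pairs $(x,k)\in R$. The run for $(x,k)$ ends at a configuration $(q_*,w_x)$. The description in Stage 3 defines $w_x$ for every non-empty binary word $x$. This word determines $x$, is computable from $x$ in polynomial time, and satisfies $|x|\le|w_x|<3|x|$. Along the run of a start configuration that is not genuine, the size is constant.

Finally, $\MM_R$ is obtained from two copies of $\MM^+$ by identifying their states $q_0$. We denote its two final states by $q_*$ and $q_*'$.

\subsection{Properties of the machine $\MM_R$}

Put $T_k=2^{\beta_J}9^J=2^{(2\nu+5)Bk}(9/32)^J$. Then
\begin{equation}\label{Tk}
2^k\le T_k\le2^{Ck},\qquad T_{k+1}\le CT_k.
\end{equation}

\begin{lemma}\label{runs}
Let $\delta$ be an initial segment of the run of $\MM^+$ for $(x,k)\in R$, and let $c$ be its last configuration.
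\begin{enumerate}
\item If $c$ belongs to Stage 1 or 2, then $\area(\delta)\le C\|c\|\tm(\delta)$.
\item If $c$ belongs to Stage 3, then $\delta$ has at least $2^k$ edges, $\tm(\delta)\asymp T_k$, and $\area(\delta)\asymp kT_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $J\le j\le Bk$ we have $2^{\beta_j}\ge4^{\nu Bk}\ge3^{\nu j}$. So the counting passes dominate, and Stages 1 and 2 contain $\asymp2^{\beta_j}3^j$ configurations with tape length $3^j$. These contribute $\asymp2^{\beta_j}9^j$ to the time and $\asymp2^{\beta_j}27^j$ to the area. When $j$ decreases by $1$, these two expressions are multiplied by $32/9$ and $32/27$. Hence each sum over all levels $i\ge j$ is comparable with its term for $i=j$.

Suppose that $c$ belongs to Stage 1 or 2 and has tape length $3^j$. Level $j$ contributes at most $\|c\|\tm(\delta)$ to the area. The higher levels, if there are any, are complete. They contribute at most $C2^{\beta_{j+1}}27^{j+1}\le C3^j\tm(\delta)$. This proves the first statement.

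Since $3^J\asymp k$, the first two stages together have time $\asymp T_k$ and area $\asymp kT_k$. They contain at least $2^{\beta_J}\ge2^k$ edges. Stage 3 adds $O(3^{\nu J})=O(2^{\beta_J})$ configurations of size $O(k)$, which does not change these estimates.
\end{proof}

We use a familiar property of deterministic machines that are allowed to run in both directions (compare \cite{LP}). Consider a reduced path in $\Gamma(\MM_R)$ with no start configuration in its interior. It lies in one copy of $\Gamma(\MM^+)$. By determinism, a backward edge in it cannot be followed by a forward edge. So
\begin{equation}\label{valley}
\text{the path consists of forward edges followed by backward edges.}
\end{equation}

\begin{lemma}\label{connected}
The configurations $(q_*,w_x)$ and $(q_*',w_x)$ are connected in $\Gamma(\MM_R)$ if and only if $(x,k)\in R$ for some $k$. For the least such $k$, their distance is at least $2^k$.
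\end{lemma}

\begin{proof}
The two copies of the run for $(x,k)$ connect them. Conversely, a reduced path from $(q_*,w_x)$ to $(q_*',w_x)$ meets a start configuration. Let $p$ be the first one. No forward edge leaves $(q_*,w_x)$. So by (\ref{valley}), the part of the path before $p$ is the reversed run of $p$. Hence $p$ is genuine and corresponds to a pair $(x,k)$. It remains to apply Lemma \ref{runs}.
\end{proof}

\begin{lemma}\label{paths}
Every reduced path $\gamma$ in $\Gamma(\MM_R)$ with ends $c,c'$ satisfies
$$\area(\gamma)\le C(\|c\|+\|c'\|)\,\tm(\gamma)\,\psi_R(\tm(\gamma)).$$
\end{lemma}

\begin{proof}
Put $\mu=\|c\|+\|c'\|$. The configurations of size at most $\mu$ contribute at most $\mu\tm(\gamma)$ to the area. If $\gamma$ contains no start configuration, then by (\ref{valley}) there are no others.

Otherwise let $p_1,\dots,p_r$ be the start configurations on $\gamma$, in order. By (\ref{valley}), the piece between $p_i$ and $p_{i+1}$ consists of initial segments of their runs that end at the same configuration. Call these segments {\em inner}. The piece read from $p_1$ to $c$ consists of an initial segment of the run of $p_1$, which we call {\em outer}, followed by backward edges. The same holds for the piece from $p_r$ to $c'$. All configurations on these two backward parts have size at most $\mu$. This includes the last configurations of the outer segments.

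If no $p_i$ is genuine, all configurations on the inner and outer segments have the same size. This size is at most $\mu$, and we are done.

Suppose that some $p_i$ is genuine. Consecutive runs meet, so all $p_i$ are genuine and have the same word $x$. All configurations of these runs have size at least $|x|$, so $|x|\le\mu$. A genuine run halts and therefore repeats no configuration. Since $\gamma$ is reduced, it follows that $p_i\ne p_{i+1}$. By uniqueness of certificates, $p_i$ and $p_{i+1}$ have different values of $k$. The last configuration of Stage 2 determines $k$, so their runs can meet only in Stage 3.

Now let $\delta$ be an inner or outer segment, belonging to the pair $(x,k)$. If it ends in Stage 1 or 2, it is outer, and Lemma \ref{runs} gives $\area(\delta)\le C\mu\tm(\delta)$. If it ends in Stage 3, then $2^k\le\tm(\gamma)$, and the same lemma gives
$$\area(\delta)\le Ck\tm(\delta)\le C|x|\,\psi_R(\tm(\gamma))\tm(\delta)\le C\mu\,\psi_R(\tm(\gamma))\tm(\delta).$$
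Each vertex of $\gamma$ lies in at most two segments, so adding these inequalities completes the proof.
\end{proof}

\section{Properties of the group $G_R$}\label{group}

We form a graph $\Lambda$ as follows. Start with the states of $\MM_R$. For every command $(q,\rho,q')$ add a separate copy of the transducer $\rho$, an {\em entrance} edge from $q$ to its initial vertex, and an {\em exit} edge from its terminal vertex to $q'$. Let $Q$ be the vertex set of $\Lambda$. Let $\bar V$ be a copy of the alphabet $V$, and put $Y=V\cup\bar V$ and $F=F(Q\cup Y)$.

The group $G_R$ is generated by $F$ and one letter $\theta$ for each pair of mutually inverse edges of $\Lambda$. If the edge $\theta$ goes from $q$ to $q'$, its relations are
$$
\begin{array}{lll}
\theta\iv q\theta=q', & \theta\iv a\theta=a\ \ (a\in V) & \text{for an entrance edge},\\[2pt]
\theta\iv q\theta=q', & \theta\iv\bar a\theta=a\ \ (a\in V) & \text{for an exit edge},\\[2pt]
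\theta\iv q\theta=\overline{\out(\theta)}\,q'\,\inp(\theta)\iv, & \theta\iv y\theta=y\ \ (y\in Y) & \text{for a transducer edge}.
\end{array}
$$
In each case the relations define an isomorphism between two subgroups of $F$, each generated by one letter of $Q$ and a subset of $Y$. So $G_R$ is a multiple HNN extension of $F$. It is an $S$-machine with a single head on a circular tape. As in the primitive machines of \cite{O18}, the head changes the alphabet of the letters that it passes.

An {\em admissible word} is a reduced word $W=q^{\pm1}w_1q^{\pm1}w_2q^{\pm1}$ with $q\in Q$ and $w_1,w_2\in F(Y)$. The words $w_1,w_2$ are its {\em sectors}. An edge $\theta$ of either orientation {\em applies} to $W$ if $W\in A_\theta$. The result is obtained from the reduced form of $\theta\iv W\theta$ in $F$ by deleting the $Y$-letters at both ends, and it is again admissible. A {\em computation} is a sequence $W_0\to\dots\to W_h$ obtained by applying the edges of a reduced path in $\Lambda$. This path is its {\em history}.

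After inverting the words if necessary, we may assume that the middle $Q$-letter is positive. Let $\pi$ be a reduced path in a transducer, and put $I=\inp(\pi)\in F(V)$ and $O=\overline{\out(\pi)}\in F(\bar V)$. The path $\pi$ changes a sector $w$ as follows:
\begin{equation}\label{sectors}
w\mapsto I\iv wO\ \text{ in } qwq,\qquad w\mapsto I\iv wI\ \text{ in } qwq\iv,\qquad w\mapsto O\iv wO\ \text{ in } q\iv wq.
\end{equation}
In the last two cases $w\ne1$. Two consequences will be used below.
\begin{itemize}
\item[(S1)] If the sectors lie in $F(V)$, then after $\pi$ the reduced form of the left sector ends with $O$.
\item[(S2)] If the sectors lie in $F(\bar V)$, then after $\pi$ the reduced form of the right sector begins with $I\iv$.
\end{itemize}

\begin{lemma}\label{simulation}
Suppose that the history of a computation $W_0\to\dots\to W_h$, $h\ge1$, begins and ends at states of $\MM_R$. Then, up to inversion, $W_0=qwqwq$ and $W_h=q'w'q'w'q'$. There is a reduced path $\gamma$ in $\Gamma(\MM_R)$ from $(q,w)$ to $(q',w')$, with at most $h$ edges, such that $\tm(\gamma)\le4h$ and $\sum_t|W_t|\le C\area(\gamma)$.
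\end{lemma}

\begin{proof}
Cut the history at the states of $\MM_R$. Each piece enters a transducer, follows a reduced path $\pi$ in it, and leaves. At the transducer end of an entrance edge the sectors lie in $F(V)$, and at the transducer end of an exit edge they lie in $F(\bar V)$. If the piece came and left by the same edge, $\pi$ would be non-empty, which contradicts (S1) or (S2). So, after reversing the piece if necessary, it comes by the entrance and leaves by the exit.

Then (\ref{sectors}) takes both sectors from $F(V)$ to $F(\bar V)$. This is impossible in the last two cases of (\ref{sectors}), and in the first case it means that $w=I$. So the piece replaces both sectors $w$ by $\rho(w)$, and it defines an edge of $\Gamma(\MM_R)$. These edges form a reduced path, because the history is reduced.

If $|\rho(w)|=l$, the piece has $l+2$ edges, and all its sectors have lengths between $l$ and $3l$. The two ends of the corresponding edge of $\gamma$ have sizes $l+1$ and at most $3l+1$. The estimates follow.
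\end{proof}

\begin{lemma}\label{width}
Every computation $W_0\to\dots\to W_h$ with $h\ge1$ satisfies
$$\sum_t|W_t|\le Ch\,(|W_0|+|W_h|)\,\psi_R(4h).$$
\end{lemma}

\begin{proof}
Suppose first that the history stays in one transducer. By (\ref{sectors}), the length of a sector is the distance between two points that move with constant speeds along geodesics in the Cayley tree of $F(Y)$. This distance is a convex function of time. Hence $|W_t|\le\max(|W_0|,|W_h|)$.

Otherwise let $i$ and $j$ be the first and last moments at which the history is at a state of $\MM_R$. If $j<h$, the rest of the history consists of an edge leading into a transducer and a path $\pi$ in it. By (S1) or (S2), $|\pi|\le|W_h|$. An edge of $\pi$ changes the length of an admissible word by at most $12$, and entrance and exit edges do not change it. Hence $|W_t|\le13|W_h|$ for $t\ge j$. Similarly, $|W_t|\le13|W_0|$ for $t\le i$. If $i<j$, apply Lemmas \ref{simulation} and \ref{paths} to $W_i\to\dots\to W_j$.
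\end{proof}

\begin{lemma}\label{conj}
Let $c=(q,w)$ and $c'=(q',w')$ be configurations of $\MM_R$.
\begin{enumerate}
\item The words $qw$ and $q'w'$ are conjugate in $G_R$ if and only if $c$ and $c'$ are connected in $\Gamma(\MM_R)$. The length of any conjugator is at least the distance between $c$ and $c'$.
\item If $\gamma$ is a non-empty reduced path from $c$ to $c'$, then for all $m\in\N$ the Dehn function of $G_R$ satisfies
$$d\big(8\tm(\gamma)+m(\|c\|+\|c'\|)\big)\ge m\area(\gamma)/10.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=qw$ and $v=q'w'$. A reduced path $\gamma$ from $c$ to $c'$ gives a computation from $qwqwq$ to $q'w'q'w'q'$, as described in Lemma \ref{simulation}. Its history has length at most $2\tm(\gamma)$. Insert $\overline{\out(\theta)}$ after each transducer edge $\theta$ of the history. The resulting word $z$ satisfies $uz=zv$ and $|z|\le4\tm(\gamma)$. It has no pinches, since the history is reduced.

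Apply Lemma \ref{ladder} to $u^mz$ and $zv^m$. Each $c_i$ has the form $(\tilde q\tilde w)^{-m}$, where $\tilde q$ is the current vertex and $\tilde w$ is the current sector. For each stable letter, the chosen generators of one of its two associated subgroups are letters of $F$. So $|c_i|_{e_i}$ is at least $m$ times the length of $\tilde q\tilde w$, taken either just before or just after $e_i$. An edge of $\gamma$ whose smaller end has size $l+1$ therefore contributes at least $m(l+1)^2$ to $\sum|c_i|_{e_i}$. The squares of the sizes of its two ends add up to at most $10(l+1)^2$. This proves the second statement and the ``if'' part of the first.

Conversely, let $z$ be a conjugator. Removing pinches does not increase the number of stable letters, so assume that $z$ has none. Let $e_1,\dots,e_h$ be its stable letters and $z_i$ the prefix preceding $e_i$. Then $z_i\iv uz_i\in A_{e_i}$. Suppose that this element is conjugate in $F$ to a word $\tilde q\tilde w$ with $\tilde q\in Q$ and $\tilde w\in F(Y)$, as it is for $i=1$. Such a word is determined by its conjugacy class in $F$. Since $A_{e_i}$ is generated by letters of $F$, it contains $\tilde q\tilde w$, and the two elements are conjugate in $A_{e_i}$. So $e_i$ applies to $\tilde q\tilde w\tilde q\tilde w\tilde q$, and the result gives the word of the same form for the next index. Thus $e_1\cdots e_h$ takes $qwqwq$ to $q'w'q'w'q'$. Cancel adjacent inverse edges and apply Lemma \ref{simulation}.
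\end{proof}

\section{The upper bound for the Dehn function}\label{upper}

We consider {\em reduced} van Kampen diagrams over $G_R$, in which no two cells are mirror images across a common edge. As in \cite{SBR,OS06}, there are three kinds of bands. Every cell has two edges labeled by a stable letter, and cells joined along these edges form {\em $\theta$-bands}. A {\em $q$-cell} is a cell with $Q$-edges. It has two $Q$-edges and at most four $Y$-edges. The $q$-cells joined along $Q$-edges form {\em $q$-bands}. The other cells, joined along $Y$-edges, form {\em $a$-bands}. All bands are taken to be maximal, so an $a$-band can end on the boundary or on a $q$-cell. A band may consist of a single edge and no cells. The {\em median} of a band runs through its cells and the edges that join them.

Each side of a $q$-band has at most four edges per cell. One side of a $\theta$-band has exactly one edge per cell, and its label is a reduced word because the diagram is reduced. We call it the {\em plain} side.

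\begin{lemma}\label{bands}
In a reduced diagram no band is an annulus, and a $q$-band crosses a $\theta$-band at most once. The two ends of an $a$-band with at least one cell cannot lie on a path without stable letters.
\end{lemma}

\begin{proof}
Killing $F$ maps $G_R$ onto the free group on the stable letters. This gives a map from the $1$-skeleton of the diagram to the Cayley tree of that group. All stable letter edges of one $\theta$-band go to a single edge of the tree. Two consecutive cells of a $q$-band or an $a$-band with mutually inverse stable letters would be mirror images. So a side of such a band goes to a reduced path in the tree, with one edge for each cell. This gives all the assertions except the absence of annular $\theta$-bands. The plain side of such a band would have a label that is non-trivial in $F$ and trivial in $G_R$, which is impossible.
\end{proof}

\begin{lemma}\label{undistorted}
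If a reduced word $w\in F(Y)$ is equal in $G_R$ to a word $p$, then $|w|\le5|p|$.
\end{lemma}

\begin{proof}
Take a reduced diagram for $wp\iv$, and consider the $|w|$ $a$-bands that start on $w$. None of them ends on $w$. For bands with cells this follows from Lemma \ref{bands}, and a band without cells would give a non-empty subword of $w$ that is trivial in $G_R$. At most $|p|$ of the bands end on $p$. The others end on $q$-cells.

A $\theta$-band contains at most two of these $q$-cells. Indeed, suppose that it contains three. The $q$-band through the middle one crosses the $\theta$-band only once, so its median separates the other two. But those two cells are joined by two $a$-bands and a subpath of $w$, and the median meets none of these.

There are at most $|p|/2$ $\theta$-bands, and at most $8$ of our $a$-bands end on each of them. Hence $|w|\le|p|+4|p|$.
\end{proof}

\begin{lemma}\label{dehn}
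The Dehn function of $G_R$ satisfies $d(n)\le Cn^2\psi_R(2n)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a reduced diagram with perimeter $n$, thickened slightly to a disc. By Lemma \ref{bands}, the medians of the $\theta$-bands and $q$-bands are chords of this disc. Chords of the same kind are disjoint, and chords of different kinds cross at most once. There are at most $n/2$ $\theta$-bands, and every cell lies in exactly one of them. In particular, a $q$-band has at most $n/2$ cells.

\medskip
{\bf Step 1.} A {\em window} is a triple $\omega=(\QQ_1,\QQ_2,\QQ_3)$ of $q$-bands, taken up to reversal, that some $\theta$-band crosses consecutively. Then $\QQ_2$ is the only $q$-band that separates $\QQ_1$ from $\QQ_3$. Let $\TT_1,\dots,\TT_h$, where $h=h_\omega$, be all the $\theta$-bands that cross both $\QQ_1$ and $\QQ_3$, in their natural order. Each of them crosses $\QQ_1,\QQ_2,\QQ_3$ consecutively. The {\em cells of $\omega$} are the cells of these bands from $\QQ_1$ to $\QQ_3$ inclusive.

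A $\theta$-band that crossed some $\QQ_i$ between $\TT_t$ and $\TT_{t+1}$ would separate these two bands, and so would cross both $\QQ_1$ and $\QQ_3$. Hence there is no such band, and $\TT_t$ and $\TT_{t+1}$ share a $Q$-edge in each $\QQ_i$. The subpaths of their sides between these edges have the same endpoints. So their labels are equal in $G_R$, and therefore in $F$. Thus the reduced labels of the sides of $\TT_1,\dots,\TT_h$ from $\QQ_1$ to $\QQ_3$ form a computation $W_0\to\dots\to W_h$. The words are admissible because plain sides have reduced labels. The history is reduced because it is read along $\QQ_2$.

The band $\TT_t$ contains either $|W_{t-1}|$ or $|W_t|$ cells of $\omega$. By Lemma \ref{width}, the number of cells of $\omega$ is at most
\begin{equation}\label{window}
Ch_\omega(|W_0|+|W_h|)\,\psi_R(2n).
\end{equation}

{\bf Step 2.} Let $m_\omega$ be the number of edges on the two arcs of $\partial\Delta$ that lie between $\QQ_1$ and $\QQ_3$. These arcs contain the ends of $\QQ_2$, so $m_\omega\ge2$. We claim that
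\begin{equation}\label{ends}
|W_0|+|W_h|\le Cm_\omega.
\end{equation}
Consider the region between $\QQ_1$ and $\QQ_3$ that lies beyond $\TT_h$. A $\theta$-band that meets this region crosses at most one of $\QQ_1,\QQ_3$ and does not cross $\TT_h$. So it has an end on the boundary arc of the region. Therefore each $\QQ_i$ has at most $m_\omega$ cells beyond $\TT_h$. The endpoints of a sector of $W_h$ can now be joined along a side of one $q$-band, a part of the arc, and a side of the next $q$-band. This path has length at most $9m_\omega$. By Lemma \ref{undistorted}, the sector has length at most $45m_\omega$. The same argument applies to $W_0$, and (\ref{ends}) follows.

\medskip
{\bf Step 3.} Fix a $\theta$-band $\TT$, and consider the windows that it crosses. An edge of $\partial\Delta$ is counted in $m_\omega$ for at most two of them. Summing over all $\TT$ counts each window $h_\omega$ times, so
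$$\sum_\omega h_\omega m_\omega\le\frac n2\cdot2n=n^2.$$
By (\ref{window}) and (\ref{ends}), at most $Cn^2\psi_R(2n)$ cells belong to windows.

The cells of $\TT$ that belong to no window consist of at most two $q$-cells and at most three maximal stretches without $q$-cells. The endpoints of the plain side of such a stretch can be joined along the sides of at most two $q$-bands and along $\partial\Delta$, by a path of length at most $5n$. By Lemma \ref{undistorted}, the stretch has at most $25n$ cells. So at most $Cn^2$ cells of $\Delta$ lie outside the windows.
\end{proof}

\section{The end of the proof}\label{end}

Put $u_x=q_*w_x$ and $v_x=q_*'w_x$. These words are computable in polynomial time, and $|u_x|+|v_x|\le6|x|$.

\begin{lemma}\label{summary}
Let $R$ be verifiable.
\begin{enumerate}
\item The words $u_x$ and $v_x$ are conjugate in $G_R$ if and only if $(x,k)\in R$ for some $k$. For the least such $k$, every conjugator has length at least $2^k$.
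\item There is a constant $C_1$ such that $d(C_1T_k)\ge T_k^2\,k/(C_1|x|)$ for all $(x,k)\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from Lemmas \ref{connected} and \ref{conj}. For the second, the two copies of the run for $(x,k)$ form a reduced path from $(q_*,w_x)$ to $(q_*',w_x)$. By Lemma \ref{runs}, its time is $\asymp T_k$ and its area is $\asymp kT_k$. Apply Lemma \ref{conj} with $m=\lceil T_k/|x|\rceil$, noting that $|x|\le k\le T_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By (\ref{Sg}), we may assume that $L$ is a binary language. Let $M$ be an unambiguous machine that accepts it in time $2^{S_g(Kn)}$, where $K\in\N$. Let $R$ consist of the following pairs:
\begin{itemize}
\item $(10x,k)$, where $|10x|\le k\le K|10x|\,g(2^k)$ and $M$ accepts $x$ in at most $2^k$ steps;
\item $(x_k,k)$ for all $k\in\N$, where $x_k$ consists of $\lceil k/g(2^k)\rceil$ zeros;
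\item $(1^n,S_g(n))$ for all $n\ge2$, if the hypothesis of (ii) holds.
\end{itemize}
The first components distinguish the three families, and $g(2^k)$ is computable in time $2^{O(k)}$. So $R$ is verifiable. Every $(y,k)\in R$ satisfies $k\le K|y|\,g(2^k)$, and hence $\psi_R\le Kg$. By Lemma \ref{dehn}, the group $G=G_R$ has $d(n)\preceq n^2g(n)$.

If $x\notin L$, there is no pair $(10x,k)$ in $R$. If $x\in L$, there is one. Indeed, take $k=S_g(K|10x|)$ if this number is finite, and otherwise take a sufficiently large solution of $k\le K|10x|\,g(2^k)$. By Lemma \ref{summary}, the map $x\mapsto(u_{10x},v_{10x})$ is the required reduction.

Assume the hypothesis of (i). Since $g(2^k)=O(k)$, we have $k/|x_k|\ge g(2^k)/C$. Given a large $n$, take the largest $k$ with $C_1T_k\le n$. By (\ref{Tk}), $n\le CT_k$ and $n\le2^{Ck}$. The condition $g(n^2)=O(g(n))$ then gives $g(n)\le Cg(2^k)$. By Lemma \ref{summary},
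$$d(n)\ge d(C_1T_k)\ge T_k^2\,g(2^k)/C\ge n^2g(n)/C.$$

Under the hypothesis of (ii), Lemma \ref{summary} applied to $x=1^n$ gives $\CL(6n)\ge2^{S_g(n)}$ for $n\ge2$. The matching upper bound is part (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
If $s>S_g(n)$, then $g(2^s)<s/n$. Conversely, if $g(t)<(\log t)/n$ for all $t>t_0$, then $S_g(n)\le\log t_0$. Since $g$ is non-decreasing, it follows that $g(t)/\log t$ tends to $0$ constructively if and only if $S_g$ is finite and bounded by a recursive function. In that case part (a) of the theorem shows that the conjugacy problem is decidable.

Suppose that $S_g$ has no recursive bound. By part (b), it suffices to find a non-recursive language that is accepted in deterministic time $2^{S_g(Cn)}$. If $S_g$ takes the value $\infty$, any recursively enumerable non-recursive language will do. Otherwise let $L=\{1^n01^j\mid 1\le j\le S_g(n)\}$. This language is not recursive, because $S_g$ is not. It is accepted by the machine that tries $s=j,j+1,\dots$ until it finds a solution of $s\le n\,g(2^s)$. On words of $L$ this takes time $2^{O(S_g(n))}$, which is enough by (\ref{Sg}).

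For the last assertion, take a Turing machine with undecidable halting problem, and let $s(m)$ be its running time on the input $m\in\N$. Put
$$g(t)=\max\big(\{1\}\cup\{\lceil s(m)/m\rceil \;:\; m\le s(m)\le\log t\}\big).$$
This function is non-decreasing and computable in polynomial time. For any $m_0$, the inputs $m\le m_0$ contribute a bounded amount, and the others contribute at most $1+(\log t)/m_0$. So $g(t)=o(\log t)$. On the other hand, $S_g(m)\ge s(m)$ whenever $s(m)$ is finite, so $S_g$ has no recursive bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quadratic}]
Apply Theorem \ref{main} with $g=1$, so that $S_g(n)=n$. In part (b), let $L$ be an $\mathsf{EXPTIME}$-complete language, padded so that it is decidable in time $2^{O(n)}$.
\end{proof}

\begin{rk}
The bounds for conjugator length in Theorem \ref{main} match, but a gap remains in the statement about time. Part (a) gives a non-deterministic algorithm, while part (b) covers only unambiguous machines. Uniqueness of certificates is used in Lemma \ref{paths}, where it prevents two runs from meeting while the tape is still long. We do not know whether the gap can be closed.

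For example, let $\mathsf E\subseteq\mathsf{UE}\subseteq\mathsf{NE}$ be the classes of languages accepted in time $2^{O(n)}$ by deterministic, unambiguous and non-deterministic machines. Consider the assertion that every multiple HNN extension of a free group with quadratic Dehn function has conjugacy problem in $\mathsf E$. By Theorem \ref{main}, this assertion follows from $\mathsf E=\mathsf{NE}$ and implies $\mathsf E=\mathsf{UE}$.
\end{rk}

\end{document}
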